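# Positroid classes as supercharacters: an equivariant and characteristic-free theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawlowski proved that, over $\mathbb C$, the cohomology class of a positroid variety is the truncated character of the Schur module of an affine Rothe diagram. We extend this module to an explicit supermodule whose supercharacter is the *torus-equivariant* class, in *every characteristic*. The supermodule gives the linear resolution of a rank one Ulrich module on the matrix positroid variety. We deduce that the truncated Schur module has a good filtration, and that Postnikov's conjecture on toric Specht modules holds in every characteristic in filtration form.

## 1. Introduction

### Setting

Let $K$ be an algebraically closed field of any characteristic. Let $0<k<n$, $G=GL_k$ and $T=(K^\times)^n$. Let $\mathrm{Mat}$ be the space of $k\times n$ matrices and $R=K[\mathrm{Mat}]$. Index the columns $A_b$ of a matrix periodically by $b\in\mathbb Z$. If $A$ has rank $k$, put
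$$f_A(i)=\min\{j\ge i: A_i\in\operatorname{span}(A_{i+1},\dots,A_j)\}.$$
Then $f_A$ lies in $\mathrm{Bound}(k,n)$. This is the set of bijections $f:\mathbb Z\to\mathbb Z$ with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, such that exactly $k$ of $f(1),\dots,f(n)$ exceed $n$.

Fix such an $f$. A *loop* is an $i$ with $f(i)=i$. An *inversion* is a pair $(i,j)$ with
$$i<j\le f(j)<f(i).$$
Let $D\subset(\mathbb Z/n)^2$ be the set of inversions modulo $n$. It is the Rothe diagram of $f$ with its columns relabelled. Put $d=|D|=\ell(f)$ and $D_j=\{i:i<j,\ f(i)>f(j)\}$.

Let $X^\circ=\{A:f_A=f\}$, with closure $X\subset\mathrm{Mat}$. Let $\Pi_f^\circ=G\backslash X^\circ$, with closure the positroid variety $\Pi_f\subset \mathrm{Gr}=\mathrm{Gr}(k,n)$. We use these facts from [KLS1, §§5, 7]; see [KLS2, §3] for arbitrary characteristic.

* $\Pi_f^\circ$ is irreducible of codimension $d$, and $\Pi_f=\bigsqcup_{f'\ge f}\Pi_{f'}^\circ$ in Bruhat order.
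* $[\Pi_f]=\sum_{\lambda\subseteq (n-k)^k}c_\lambda s_\lambda$ is the truncated affine Stanley symmetric function of $f$. It is independent of $K$, since $\Pi_f$ is the birational image of a Richardson variety.

The $T$-equivariant Chow class of $\Pi_f$ has a unique expression
$$G_f(x;y)=\sum_{\lambda\subseteq(n-k)^k}c_\lambda(y)\,s_\lambda(x_1,\dots,x_k),\qquad c_\lambda(y)\in\mathbb Z[y_1,\dots,y_n],$$
and $c_\lambda(0)=c_\lambda$. Here the $x_a$ are the Chern roots of the dual tautological bundle. Signs are chosen so that $\{A_b=0\}$ has class $\prod_a(x_a-y_b)$.

Let $v_i=(v_{i1},\dots,v_{ik})$, for $i\in\mathbb Z/n$, be row vectors of variables, with $(g\varphi)(v)=\varphi(vg)$. The *Schur module* $S_D\subset K[v]$ is spanned by the products $\prod_{j=1}^n\Delta_j$, where $\Delta_j$ is a $|D_j|\times|D_j|$ minor of the matrix with rows $v_i$, $i\in D_j$. Let $\bar S_D$ be its largest $G$-submodule whose weights have all entries at most $n-k$. These definitions apply to any diagram. Over $\mathbb C$, $\bar S_D$ is the sum of the isotypic components with $\lambda_1\le n-k$, so it is Pawlowski's truncated Schur module.

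### Previous results

Pawlowski [P, Theorem 1.6] proved that $\operatorname{ch}\bar S_D=G_f(x;0)$ for $K=\mathbb C$. He deduced Postnikov's conjecture [Po, Conjecture 10.1] on toric shapes over $\mathbb C$. To my knowledge this remains the strongest representation-theoretic result for general positroids.

Characteristic-free results exist for special diagrams, including skew shapes [JP], Rothe diagrams of ordinary permutations [KP, M], and three-row diagrams [KM]. Sam [S] realized double Schubert polynomials as characters of linear resolutions of Cohen–Macaulay modules on matrix Schubert varieties. Recent work on positroid classes and their equivariant versions, such as [CFXY, Y], concerns combinatorial formulas.

### New results

Let $\eta_{ab}$, for $a\in[k]$ and $b\in\mathbb Z/n$, be exterior variables. They transform under $G\times T$ like the coordinates $A_{ab}$, where $(g,t)A=gAt^{-1}$. Thus $v_{ia}$ has weight $x_a$ and $\eta_{ab}$ has weight $y_b/x_a$. The element
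$$\xi_{ib}=\sum_a v_{ia}\eta_{ab}$$
is $G$-invariant of weight $y_b$. Let $\mathcal B_f\subset K[v]\otimes\Lambda[\eta]$ be the $K[v]$-subalgebra generated by the $\xi_{ib}$ with $i<b<f(i)$. Define
$$C_f=(\bar S_D\otimes\Lambda[\eta])\cap\mathcal B_f=\bigoplus_p C_f^p,$$
graded by degree in $\eta$. Then $C_f^0=\bar S_D$. The space $C_f$ is stable under $G\times T$ and under the odd operators $\partial/\partial\eta_{ab}$.

**Theorem A.** *For every $f\in\mathrm{Bound}(k,n)$, in every characteristic:*

**(a)** *The equivariant positroid class is the supercharacter of $C_f$:*
$$G_f(x;y)=\sum_p(-1)^p\operatorname{ch}C_f^p .$$

**(b)** *With differential $\sum A_{ab}\,\partial/\partial\eta_{ab}$, the complex $R\otimes C_f$ is the minimal free resolution of a maximal Cohen–Macaulay $K[X]$-module of rank one. In particular this module is Ulrich. Moreover $\dim C_f^p=\binom dp\deg X$.*

**(c)** *$\bar S_D$ has a good filtration, in which the dual Weyl module $\nabla(\lambda)$ occurs $c_\lambda$ times.*

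Pawlowski's theorem is the case $K=\mathbb C$, $y=0$ of (a). Our proof does not use it.

**Corollary B.** *Let $\Theta$ be a toric shape for $\mathrm{Gr}(k,n)$. Write its toric Schur polynomial as $\sum N_\lambda s_\lambda$, so that the $N_\lambda$ are Gromov–Witten invariants [Po]. In every characteristic, the Specht module of $\Theta$ has a filtration by Specht modules $S^\lambda$ in which $S^\lambda$ occurs $N_\lambda$ times.*

For skew shapes this is the theorem of James and Peel [JP]. As in [P], the constituents of $S_D$ with $\lambda_1>n-k$ are not determined here. Toric shapes have no such constituents.

### Method

The cells of $D$ index a basis of the conormal space of $X$. This basis gives a determinant depending on two points of $X$, which vanishes at distinct points of a linear section. That idea is adapted from Belkale's construction of invariants from Schubert intersections [B]. A trace formula then shows that these determinants form a basis of $\bar S_D$.

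Related pairings are used to study Ulrich sheaves in [HK]. The passage from a linear resolution to a cohomology class follows Sam [S]. The frames below are related to the twist map [MuS], and Lemma 5 is a geometric counterpart of the James–Peel moves in [P].

## 2. Frames

Let $A$ be a point of $X^\circ$ over an extension field of $K$. For $a\le b+1$, let $V[a,b]$ be the space of row vectors annihilating $A_a,\dots,A_b$. Let $W[a,b]$ be the space of sequences $w$ on $\mathbb Z$, supported on $[a,b]$, with $\sum_s w(s)A_s=0$.

The columns $A_a,\dots,A_b$ have rank $\#\{j\in[a,b]:f(j)>b\}$. For a long interval this rank is $k$. Hence
$$\dim V[a,b]=\#\{i<a:f(i)>b\},\qquad \dim W[a,b]=\#\{j\ge a:f(j)\le b\}.\tag{1}$$

A *frame* $(v,w)$ at $A$ is an $n$-periodic choice of

* $v_i\in V[i+1,f(i)-1]$ with $v_iA_i\ne0$, for each non-loop $i$;
* $w_j\in W[j,f(j)]$ with $w_j(j)\neq0$, for each $j$.

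For a loop $i$ the vector $v_i$ is arbitrary; it does not occur in $S_D$. Frames exist by the definition of $f_A$. By (1) they can be chosen regularly near any point of $X^\circ$. In matrix products we regard $w_j$ as a column of length $n$, by summing over residue classes. Then $Aw_j=0$.

**Lemma 1.** *The $v_i$ with $i<a$ and $f(i)>b$ form a basis of $V[a,b]$. The $w_j$ with $j\ge a$ and $f(j)\le b$ form a basis of $W[a,b]$.*

*Proof.* These vectors lie in the stated spaces, and their number is correct by (1). The $v_i$ are independent because $v_iA_i\neq0$, while $v_iA_s=0$ for $i<s<a$. The $w_j$ are independent because their supports begin at different positions. ∎

For $(i,j)\in D$ define a linear form on matrices by $\beta_{ij}(Z)=v_iZw_j$. Since $[j,f(j)]\subset[i+1,f(i)-1]$, we have
$$v_iAw=0\quad\text{for every sequence $w$ supported on }[j,f(j)].\tag{2}$$

**Lemma 2.** *The $d$ forms $\beta_{ij}$ are linearly independent. At the generic point of $X$, with $F=K(X)$, they span the kernel of $F\otimes\mathrm{Mat}^*\to\Omega_{F/K}$.*

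*Proof.* Suppose $\sum c_{ij}\beta_{ij}=0$, and extend $c$ periodically to all inversions in $\mathbb Z^2$. For each $s\in\mathbb Z$, the coefficient of the column $Z_s$ gives $\sum c_{ij}w_j(s)v_i=0$. Only indices with $i<s<f(i)$ contribute, and those $v_i$ are independent by Lemma 1. Hence $\sum_jc_{ij}w_j=0$ for every $i$. Lemma 1 now gives $c=0$.

Differentiate $Aw_j=0$ and multiply by $v_i$. By (2), $v_i\,dA\,w_j=0$. So the $\beta_{ij}$ lie in the kernel, which has dimension $d$. ∎

Let $Y$ be the variety of pairs $(A,v)$ with $A\in X^\circ$ and $v$ part of a frame at $A$. Put
$$H(v)=\{A\in \mathrm{Mat}:v_iA_b=0\text{ whenever }i<b<f(i)\}.$$

**Lemma 3.** *The variety $Y$ is irreducible, and the projection $Y\to(K^k)^n$ is dominant. Each nonempty fibre is dense in the corresponding $H(v)$.*

*Proof.* Let $\rho$ be the number of loops modulo $n$. By (1), $v_i$ ranges over a space of dimension $|D_i|+1$ for a non-loop, and $k=|D_i|$ for a loop. So $Y$ is open in a vector bundle over $X^\circ$, and
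$$\dim Y=(kn-d)+(d+n-\rho)=kn+n-\rho.$$
For $v$ in the image and fixed $b$, the $v_i$ with $i<b<f(i)$ form a basis of $V[b,b]$. There are $k$ of them if $b$ is a loop, and $k-1$ otherwise. Thus $\dim H(v)=n-\rho$. The fibre over $v$ lies in $H(v)$, so the fibre dimension theorem gives both remaining claims. ∎

For any diagram $E$, let $U_E\subset K[v]$ be the span of the polynomials
$$\det[v_iL_rw_j]_{(i,j)\in E,\ 1\le r\le|E|},\tag{3}$$
where the $w_j\in K^{n-k}$ and the $k\times(n-k)$ matrices $L_r$ are arbitrary. Then
$$U_E\subseteq\bar S_E.\tag{4}$$
Indeed, Laplace expansion along the blocks with fixed $j$ shows that (3) lies in $S_E$. For fixed $w$, these polynomials span a $G$-quotient of $\Lambda^{|E|}(K^k\otimes K^{n-k})$, whose weights have entries at most $n-k$.

Now fix a general $d$-dimensional subspace $L\subset\mathrm{Mat}$ with basis $L_1,\dots,L_d$. Put
$$\Phi(v,w)=\det[v_iL_rw_j]_{(i,j)\in D,\ 1\le r\le d}.$$
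If $w$ is part of a frame at a closed point $A$, then all $w_j$ lie in $\ker A\cong K^{n-k}$. Hence $\Phi(\,\cdot\,,w)\in U_D$.

**Lemma 4.** *For any change of frame at $A$, there are nonzero scalars $c,c'$ such that:*

* *$\varphi(v)$ is multiplied by $c$ for every $\varphi\in S_D$;*
* *$\Phi(v',w)$ is multiplied by $c'$ for every fixed $v'$;*
* *$\Phi(v,w)$ is multiplied by $cc'$.*

*Proof.* By Lemma 1, $v_i$ becomes $\alpha_iv_i$ plus a combination of the $v_h$ with $(h,i)$ an inversion. Likewise $w_j$ becomes $\alpha_j'w_j$ plus a combination of the $w_l$ with $(j,l)$ an inversion. Being an inversion is a transitive relation, so all the relevant changes of rows are triangular. Take $c=\prod_{(i,j)\in D}\alpha_i$ and $c'=\prod_{(i,j)\in D}\alpha'_j$. ∎

## 3. Frames near a boundary divisor

Let $O\supset K$ be a discrete valuation ring. A bar denotes reduction modulo its maximal ideal.

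**Lemma 5.** *Let $B$ be a matrix over $O$ with $f_B=f$. Suppose $\bar B$ has rank $k$, and that $f'=f_{\bar B}$ equals $f$ or covers $f$ in Bruhat order. Then there are a frame $(v,w)$ at $B$ with entries in $O$, and nonzero $\sigma,\sigma'\in O$, such that:*

1. *$\varphi(v)\in\sigma O$ for all $\varphi\in S_D$;*
2. *$\Phi(v',w)\in\sigma'O$ for all $v'\in(K^k)^n$;*
3. *$\bigwedge_D\beta_{ij}=\sigma\sigma'\bigwedge_D\beta'_{ij}$, for linear forms $\beta'_{ij}$ over $O$ with linearly independent reductions.*

*Proof.* Choose a frame $(\bar v,\bar w)$ at $\bar B$. If an interval of columns has the same rank in $B$ and $\bar B$, then vectors in its spaces $V$ and $W$ lift from $\bar B$ to $B$. If $f'=f$, lift the frame, take $\sigma=\sigma'=1$, and use Lemma 2.

Otherwise $f'$ is obtained from $f$ by periodically exchanging the values at two positions $a<b$. Since both are bounded,
$$a<b\le f(a)<f(b)\le a+n.\tag{5}$$
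Since $f'$ covers $f$, no $i$ satisfies both $a<i<b$ and $f(a)<f(i)<f(b)$.

By (1), the rank of $[p,q]$ changes only if some translate by a multiple of $n$ satisfies $a<p\le b$ and $f(a)\le q<f(b)$. So the rank is unchanged on:

* every interval $[i+1,f(i)-1]$ and $[j,f(j)]$, by the covering condition;
* the intervals $[a,f(b)]$ and, if $b<f(a)$, $[b+1,f(a)-1]$, because $b-a<n$.

*The frame.* For $i\not\equiv a,b$, lift $\bar v_i$ and $\bar w_i$ to $v_i$ and $w_i$. The vector $\bar v_a$ annihilates the columns in $[a+1,f(b)-1]$. Lift it twice, to $v_a\in V[a+1,f(a)-1]$ and to $v_b\in V[b+1,f(b)-1]$. The sequence $\bar w_b$ is supported on $[b,f(a)]$. Lift it twice, to $w_a\in W[a,f(a)]$ and to $w_b\in W[b,f(b)]$.

We can arrange $v_bB_b\ne0$ and $w_a(a)\neq0$ by adding, if necessary, a uniformizer times an integral frame vector. This gives a frame at $B$.

*The factor $\sigma$.* Let $J=\{j>b:f(j)<f(a)\}$. If $J$ is empty, put $\sigma=1$. Otherwise $b<f(a)$, and we lift $\bar v_b$ to $u\in V[b+1,f(a)-1]$.

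Apply Lemma 1 to $\bar B$. It shows that the integral vectors of $V[b+1,f(a)-1]$ have an $O$-basis consisting of $u$, $v_a$, and the $v_h$ with $h<b$, $h\ne a$, $f(h)>f(a)$. All indices here lie in $(b-n,b]$, so they are distinct modulo $n$. Thus
$$v_b=tu+\text{an $O$-combination of $v_a$ and the $v_h$}.$$
Lemma 1 for $B$ gives $t\neq0$. For $j\in J$, the set $D_j$ contains $a$, $b$ and all these $h$. Hence (1) of the lemma holds with $\sigma=t^{|J|}$.

*The factor $\sigma'$.* Let $I=\{i<a:f(i)>f(b)\}$. Lift $\bar w_a$ to $u'\in W[a,f(b)]$. In the same way,
$$w_a=t'u'+\text{an $O$-combination of $w_b$ and the $w_l$},$$
where $t'\ne0$, and $l$ satisfies $l>a$, $l\ne b$, $f(l)<f(b)$. For $i\in I$, the pairs $(i,a)$, $(i,b)$ and $(i,l)$ are inversions. Hence (2) of the lemma holds with $\sigma'=t'^{|I|}$.

*The forms.* By (5), no inversion of $f$ has both indices in the residue classes of $a,b$. Put
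$$\beta'_{bj}(Z)=uZw_j\quad(j\in J),\qquad \beta'_{ia}(Z)=v_iZu'\quad(i\in I),$$
and put $\beta'_{ij}=\beta_{ij}$ otherwise. The differences $\beta_{bj}-t\beta'_{bj}$ and $\beta_{ia}-t'\beta'_{ia}$ are combinations of unmodified forms. This gives the identity in (3) of the lemma.

The reduction of $\beta'_{ij}$ is $Z\mapsto\bar v_iZ\bar w_j$, with two exceptions:

* an inversion $(b,j)$ with $f(a)<f(j)<f(b)$ gives the form indexed by $(a,j)$;
* an inversion $(i,a)$ with $f(a)<f(i)<f(b)$ gives the form indexed by $(i,b)$.

All the resulting pairs are inversions of $f'$. They are distinct, since the pairs produced in the exceptional cases are not inversions of $f$. Lemma 2 for $\bar B$ gives independence. ∎

## 4. A trace formula

Put $N=kn-d$, and let $z_1,\dots,z_N$ be a basis of the linear forms vanishing on $L$. As $L$ is general, $L\cap X=\{0\}$. So $z:X\to\mathbb A^N$ is finite of degree $e=\deg X$.

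By Lemma 2 and the generality of $L$, we have $\Phi(v,w)\neq0$ for a frame at the generic point. Hence $dz=dz_1\wedge\dots\wedge dz_N$ is nonzero, and $F/K(z)$ is separable. Write $\operatorname{Tr}$ for its trace.

We use the standard fact that the trace of a finite separable morphism of smooth varieties preserves regular top forms. Discarding a set of codimension two in $\mathbb A^N$, it gives the following:

> If $h\in F$ and $h\,dz$ is regular along every prime divisor of the normalization of $X$, then $\operatorname{Tr}h\in K[z]$.

**Proposition 6.** *For $\varphi\in\bar S_D$ and $v'\in(K^k)^n$, put*
$$h=\frac{\varphi(v)\,\Phi(v',w)}{\Phi(v,w)}\in F,$$
*where $(v,w)$ is a frame at the generic point $A$. Then $\operatorname{Tr}(rh)\in K[z]$ for every $r\in R$.*

*Proof.* By Lemma 4, $h$ is independent of the frame. Let $O\subset F$ be the local ring of a prime divisor of the normalization. It suffices to show that $h\,dz$ is regular at $O$.

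Choose a maximal minor of $A$ of least valuation, and let $g$ be the corresponding $k\times k$ submatrix. Then $A=gB$, where $g$ and $B$ have entries in $O$ and $B$ contains an identity submatrix. To simplify notation, write $B=(\mathrm{Id}\mid B')$.

The field $K(\bar A)$ has transcendence degree $N-1$, and $\bar A=\bar g\bar B$. So $K(\bar B)$ has transcendence degree at least $k(n-k)-d-1$. Therefore $\ell(f_{\bar B})\le d+1$. Since $f_{\bar B}\ge f$, Lemma 5 applies. Let $(v,w)$ now denote the frame at $B$ given by that lemma. Then $(vg^{-1},w)$ is a frame at $A$; call its forms $\beta^A_{ij}$.

Let $\mathrm{vol}$ generate $\Lambda^{kn}\mathrm{Mat}^*$. Suppose $\alpha\in\Lambda^N(F\otimes\mathrm{Mat}^*)$ satisfies
$$\bigwedge\beta^A_{ij}\wedge\alpha=\mathrm{vol}.$$
By Lemma 2, the image of $\alpha$ in $\Omega^N_{F/K}$ is independent of the choice of $\alpha$. Choosing $\alpha$ proportional to $z_1\wedge\dots\wedge z_N$ shows that this image is a nonzero constant times $dz/\Phi(vg^{-1},w)$.

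We compute it a second way. Introduce $F$-linear coordinates $(Z_1,Z')$ on matrices by
$$Z=Z_1B+g\,(0\mid Z').$$
Their images in $\Omega_{F/K}$ are $dg$ and $dB'$. In these coordinates,
$$\mathrm{vol}=\pm\det(g)^{n-k}\,\mathrm{vol}(Z_1)\wedge\mathrm{vol}(Z'),\qquad \beta^A_{ij}(Z)=\beta_{ij}(0\mid Z').$$
The forms $\beta'_{ij}$ have the same $F$-span as the $\beta_{ij}$, so they vanish on all matrices $Z_1B$. Hence the forms $\beta'_{ij}(0\mid Z')$ still have independent reductions. Extend them to an $O$-basis of the linear forms in $Z'$, and build $\alpha$ from the added forms and $\mathrm{vol}(Z_1)$. This gives
$$\frac{dz}{\Phi(vg^{-1},w)}=\frac{\det(g)^{n-k}}{\sigma\sigma'}\,\omega,$$
with $\omega$ regular at $O$. Consequently
$$h\,dz=\frac{\det(g)^{n-k}\varphi(vg^{-1})}{\sigma}\cdot\frac{\Phi(v',w)}{\sigma'}\cdot\omega .$$

The second factor lies in $O$ by Lemma 5. For the first, write $g=g_1\delta g_2$ with $g_1,g_2\in GL_k(O)$ and $\delta$ diagonal over $O$. The weights of $\bar S_D$ have entries at most $n-k$. So $\det(\delta)^{n-k}\delta^{-1}$ preserves $O\otimes\bar S_D$, and hence so does $\det(g)^{n-k}g^{-1}$. By Lemma 5, the first factor also lies in $O$. ∎

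The last step explains the truncation: it is the condition under which the Jacobian $\det(g)^{n-k}$ clears the poles of $\varphi(vg^{-1})$.

Define
$$M=R\cdot\bar S_D\subset K[Y].$$
This is a $G\times T$-equivariant $K[X]$-module, graded by degree in $A$. By Lemma 3, $M_0=\bar S_D$. By Lemma 4, evaluation at one frame of the generic point embeds $M$ in $F$.

Choose a general fibre $\{A^1,\dots,A^e\}$ of $z$. It lies in $X^\circ$, and $z$ is étale along it. Frames $(v^s,w^s)$ at its points satisfy $\Phi(v^s,w^s)\ne0$. Put $\varphi_s=\Phi(\,\cdot\,,w^s)\in U_D$.

**Proposition 7.** *The module $M$ is free over $K[z]$ with basis $\varphi_1,\dots,\varphi_e$. In particular these polynomials form a basis of $\bar S_D$, and $U_D=\bar S_D$.*

*Proof.* By (2), each form $Z\mapsto v_i^sZw_j^t$, with $(i,j)\in D$, vanishes at $A^s$. It also vanishes at $A^t$, since $A^tw_j^t=0$. For $s\ne t$, the difference $A^s-A^t$ is a nonzero element of $L$. Therefore
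$$\Phi(v^s,w^t)=0\qquad(s\ne t).\tag{6}$$

Fix a frame $(v,w)$ at the generic point, and put $\theta_s=\Phi(v^s,w)/\Phi(v,w)$. Let $\varphi\in\bar S_D$. The function $\varphi(v)\theta_s$ is invariant under scaling $A$, because scaling preserves frames. Its trace is a polynomial by Proposition 6, so it is a constant. Evaluating on the chosen fibre and using (6) gives
$$\operatorname{Tr}(\varphi(v)\theta_s)=\varphi(v^s).$$

In particular, the matrix with entries $\operatorname{Tr}(\varphi_t(v)\theta_s)=\Phi(v^s,w^t)$ is constant, diagonal and invertible. So the $\varphi_t(v)$ form a basis of $F$ over $K(z)$. Up to nonzero constants, the coordinates of $m\in F$ in this basis are the traces $\operatorname{Tr}(m\theta_s)$. For $m\in M$ they lie in $K[z]$, by Proposition 6. ∎

## 5. Proof of Theorem A(a) and (b)

By Proposition 7, $M$ is maximal Cohen–Macaulay of rank one over $K[X]$, and $M/(z)M$ is concentrated in degree zero. The sequence $z$ is regular on both $R$ and $M$. Hence
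$$\operatorname{Tor}_p^R(M,K)\cong\operatorname{Tor}_p^{R/(z)}(M/(z)M,K)\cong\Lambda^pL^*\otimes M_0.$$
This space has dimension $e\binom dp$ and lies in internal degree $p$.

Compute it instead with the Koszul complex $\Lambda[\eta]\otimes M$, whose differential is $\iota_A=\sum A_{ab}\,\partial/\partial\eta_{ab}$. Equivariantly,
$$\operatorname{Tor}^R_p(M,K)=\{\psi\in\bar S_D\otimes\Lambda^p[\eta]:\ \iota_A\psi(v)=0\text{ for all }(A,v)\in Y\}.\tag{7}$$

**Lemma 8.** *The space (7) equals $C_f^p$.*

*Proof.* We have $\iota_A\xi_{ib}=v_iA_b$, which vanishes on $Y$ when $i<b<f(i)$. So $C_f^p$ lies in (7).

Conversely, let $\psi$ lie in (7). By Lemma 3, for general $v$ we have $\iota_A\psi(v)=0$ for all $A\in H(v)$. Thus $\psi(v)\in\Lambda^p(H(v)^\perp)$. The $\xi_{ib}$ with $i<b<f(i)$ form a basis of $H(v)^\perp$. So $\psi$ is a combination of monomials in these elements with coefficients in $K(v)$. We must show that the coefficients are polynomials.

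For a non-loop $b$ there are $k-1$ vectors $v_i$ with $i<b<f(i)$. They are independent outside a set of codimension at least two. Off that set, the corresponding $\xi_{ib}$ extend locally to a basis of the span of $\eta_{1b},\dots,\eta_{kb}$.

For a loop $b$ these vectors are indexed by $D_b$, and there are $k$ of them. Let $\delta_b$ be their determinant. By Jacobi's formula for minors of an inverse, $\delta_b$ times any monomial in $\eta_{1b},\dots,\eta_{kb}$ is a polynomial in $v$ and the $\xi_{ib}$, $i\in D_b$. Moreover, every element of $S_D$ is divisible by $\prod\delta_b$, the product over all loops $b\in[n]$.

The coefficients of $\psi$ are therefore regular outside codimension two, so they are polynomials. ∎

The two-sided Koszul complex $R\otimes\Lambda[\eta]\otimes M$ is a graded free resolution of $M$. It contains $R\otimes C_f$ as a subcomplex. By Lemma 8, the inclusion becomes a quasi-isomorphism after applying $K\otimes_R-$. By graded Nakayama it is a quasi-isomorphism. The differential of $R\otimes C_f$ is linear, so this resolution is minimal. This proves **(b)**.

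Now put $\chi(x,y)=\sum_p(-1)^p\operatorname{ch}C_f^p$. The two conditions defining $C_f$ constrain $\chi$ as follows.

* Since $C_f\subset\mathcal B_f$, it is a polynomial in $x,y$, with no negative exponents.
* Since $C_f\subset\bar S_D\otimes\Lambda[\eta]$, it is homogeneous of degree $d$, and has degree at most $n-k$ in each $x_a$.

By (b), $\chi$ is the $K$-polynomial of a module with support $X$ and generic rank one. Hence the degree $d$ part of $\chi(1+x,1+y)$ is the equivariant class $[X]$; see [MS, §8.5]. But $\chi$ is a homogeneous polynomial of degree $d$, so that part is $\chi(x,y)$ itself. Thus $\chi=[X]$.

Restricting to matrices of rank $k$ shows that $\chi$ represents the equivariant class of $\Pi_f$. It is symmetric in $x$, with each exponent at most $n-k$. So it is a $\mathbb Z[y]$-combination of the $s_\lambda(x)$ with $\lambda\subseteq(n-k)^k$, and therefore equals $G_f(x;y)$. This proves **(a)**. ∎

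## 6. Proof of Theorem A(c)

Write $\Delta(\lambda)$ for the Weyl module and $L(\lambda)$ for the simple module. We use two results from [J, II.4.13 and II.4.16].

* $\operatorname{Ext}^i_G(\Delta(\lambda),\nabla(\mu))$ is $K$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.
* A finite-dimensional module $P$ has a good filtration if and only if $\operatorname{Ext}^1_G(\Delta(\lambda),P)=0$ for all dominant $\lambda$.

Let $\mathcal V(P)$ be the bundle on $\mathrm{Gr}$ associated with a $G$-module $P$, so that $\mathcal V(K^k)$ is the dual tautological bundle. Put $P'=P\otimes\det^{-(n-k)}$.

**Lemma 9.** *If $P$ is a polynomial module of degree $r\le k(n-k)$, the natural maps $H^i(G,P')\to H^i(\mathrm{Gr},\mathcal V(P'))$ are isomorphisms. Both sides vanish if $r<k(n-k)$.*

*Proof.* First let $P=\nabla(\nu)$. If $\nu=(n-k)^k$, both sides are $K$ in degree zero and vanish otherwise.

For any other $\nu$, the left side vanishes and $0\le\nu_k<n-k$. By Kempf vanishing, the right side is the cohomology of a line bundle on the variety of flags $S_1\subset\dots\subset S_k\subset K^n$. Forgetting $S_k$ is a $\mathbb P^{n-k}$-bundle. On its fibres the line bundle has degree $\nu_k-(n-k)\in[-(n-k),-1]$, so all its cohomology vanishes.

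The five lemma and induction on dominance order now give the result for simple modules, and then for all $P$. ∎

Let $\lambda\subseteq(n-k)^k$ have size $d$, and put $\mu_a=n-k-\lambda_{k+1-a}$. Let $\pi\in S_n$ be the Grassmannian permutation with $\pi(i)=i+\mu_{k+1-i}$ for $i\le k$. Then $f_\mu(i)=\pi(i)+k$ defines an element of $\mathrm{Bound}(k,n)$. Its diagram is the Young diagram of $\mu$ with the rows reversed. By the classical description of dual Weyl modules by products of minors, $C_{f_\mu}^0=\nabla(\mu)$.

By (b), the complexes $\mathcal V(C_f)$ and $\mathcal V(C_{f_\mu})$ are exact off $\Pi_f$ and $\Pi_{f_\mu}$ respectively. For general $\gamma\in GL_n$, the set $\Pi_f\cap\gamma^{-1}\Pi_{f_\mu}$ is finite. This uses only the dimension part of Kleiman's theorem, which holds in every characteristic. Consider
$$\mathcal F_\bullet=\mathcal V(C_f)\otimes\gamma^*\mathcal V(C_{f_\mu})\otimes\mathcal V({\det}^{-(n-k)}).$$
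This complex of bundles has length $k(n-k)=\dim\mathrm{Gr}$, and its homology has finite length. By the Peskine–Szpiro acyclicity lemma, it resolves a sheaf $\mathcal N$ of finite length.

The bundles $\mathcal V(P)$ are homogeneous, and $C_f^p$ is a polynomial $G$-module of degree $d-p$. So $\mathcal F_p\cong\mathcal V(P')$ for some polynomial $P$ of degree $k(n-k)-p$. By Lemma 9, $\mathcal F_p$ has no cohomology when $p>0$. Since $\nabla(\mu)'=\Delta(\lambda)^*$, we get
$$\operatorname{Ext}^1_G(\Delta(\lambda),\bar S_D)=H^1(\mathrm{Gr},\mathcal F_0)=H^1(\mathrm{Gr},\mathcal N)=0.$$

It remains to treat other dominant weights $\lambda$. The inclusion $L(\nu)\subset\nabla(\nu)$ shows that $\operatorname{Ext}^1_G(\Delta(\lambda),L(\nu))\ne0$ implies $\lambda<\nu$. If $L(\nu)$ is a composition factor of $\bar S_D$, then such a $\lambda$ is a partition of $d$ inside $(n-k)^k$. That case has been covered.

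Thus $\bar S_D$ has a good filtration. Its multiplicities are determined by its character, which is $G_f(x;0)$ by (a). ∎

## 7. Proof of Corollary B

Regard $\Theta$ as a subset of $[k]\times[n-k]$. We use the following combinatorial facts from [P, §7.1]: there is $f_\Theta\in\mathrm{Bound}(k,n)$ whose diagram is $\Theta$, up to relabelling rows and columns, and whose class is $\sum N_\lambda s_\lambda$.

Write $S_E^{(m)}$ and $U_E^{(m)}$ when the row vectors $v_i$ have length $m$. In (3), the $w_j$ still have length $n-k$. We need two observations.

1. If $E$ has at most $n-k$ nonempty columns, then $U_E^{(m)}=S_E^{(m)}$. To see this, take the $w_j$ to be distinct basis vectors and the $L_r$ to be matrix units.
2. $U_E^{(m)}$ is unchanged if a row with $n-k$ cells is replaced by another row with $n-k$ cells. For general $w$, this only multiplies (3) by a nonzero scalar.

By the first observation, (4) and Theorem A, we have $\operatorname{ch}S_\Theta^{(k)}=\sum N_\lambda s_\lambda$.

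The complement $\Theta^c$ is also a toric shape. It is the region between the upper boundary of $\Theta$ and the lower boundary shifted by $n-k$ columns.

Replacing a matrix $A$ by $\operatorname{diag}(A,1)$ adds one row with $n-k$ cells to its diagram. Indeed, old inversions are unchanged, and the new ones correspond to the $n-k$ indices with $1\le j\le f(j)\le n$. For $m\ge k$, apply this operation $m-k$ times to $f_{\Theta^c}$.

Let $E\subset[m]\times[n-k]$ be $\Theta^c$ together with $m-k$ full rows. By Proposition 7 and the two observations, $S_E^{(m)}$ is the truncated Schur module of the resulting element of $\mathrm{Bound}(m,m+n-k)$. So it has a good filtration, by Theorem A(c).

The complement of $E$ in $[m]\times[n-k]$ is $\Theta$. Regard $v$ as an $m\times m$ matrix. By Jacobi's formula,
$$\varphi(v)\longmapsto\det(v)^{n-k}\varphi(v^{-\mathsf T})$$
is a linear isomorphism $S_E^{(m)}\to S_\Theta^{(m)}$. It is equivariant after twisting by $g\mapsto g^{-\mathsf T}$ and by a power of the determinant. Both twists preserve good filtrations, so $S_\Theta^{(m)}$ has one.

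The module $S_\Theta^{(m)}$ lies in the polynomial ring on $k$ row vectors. Hence $\operatorname{Hom}(\Delta(\lambda),S_\Theta^{(m)})=0$ when $\lambda$ has more than $k$ parts, and no such $\nabla(\lambda)$ occurs. Setting $x_{k+1}=\dots=x_m=0$ in its character gives $\operatorname{ch}S_\Theta^{(k)}$. So $\nabla(\lambda)$ occurs exactly $N_\lambda$ times.

Finally, take $m\ge\max(k,|\Theta|)$ and pass to the weight space $(1^{|\Theta|},0,\dots,0)$. This functor is exact. It sends $S_\Theta^{(m)}$ to the span of the polytabloids of $\Theta$, which is its Specht module, and it sends $\nabla(\lambda)$ to $S^\lambda$. ∎
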